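\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\sph{\mathbb{S}}
\def\hh{\mathbb{H}}
\def\mm{\mathbb{M}}
\def\p{\partial}
\def\n{\nabla}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}

\begin{document}

\title[Stable capillary hypersurfaces in a ball]{A short proof of the uniqueness of stable capillary hypersurfaces in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Wang-Xia that a stable immersed capillary hypersurface in a ball of a space form is totally umbilical. In the Euclidean space and in the sphere it follows from a dimension count and a new identity: the second variations of two explicit functions add up to minus the integral of a square. This needs no Minkowski formula and also bounds the Morse index from below. In the hyperbolic space, the computation behind the identity reduces the argument of Wang-Xia to less than a page.
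\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mm^{n+1}(K)$ be the space form $\rr^{n+1}$, $\sph^{n+1}$ or $\hh^{n+1}$ of curvature $K=0$, $1$ or $-1$, and let $B$ be a closed geodesic ball in it of any radius $R$, with $R<\pi$ if $K=1$. A compact immersed hypersurface $x:M\to B$ with $x(\p M)\subset\p B$ is capillary if it has constant mean curvature (CMC) and meets $\p B$ at a constant angle $\theta\in(0,\pi)$. It is stable if the second variation $Q$ of the capillary energy is non-negative on functions of mean zero.

Stable closed CMC hypersurfaces in space forms were shown to be geodesic spheres by Barbosa-do Carmo \cite{BDC} and Barbosa-do Carmo-Eschenburg \cite{BDCE}. The study of the corresponding problem in a ball began with Ros-Vergasta \cite{RV} and Ros-Souam \cite{RS}. Nunes \cite{Nunes} completed the case of surfaces with $\theta=\frac\pi2$ in a Euclidean ball, and Wang-Xia \cite{WX} settled the problem in general.

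\begin{theorem}[Wang-Xia]\label{main}
Let $x:M^n\to B\subset\mm^{n+1}(K)$ be an immersed capillary hypersurface with contact angle $\theta\in(0,\pi)$. If $x$ is stable, then it is totally umbilical.
\end{theorem}

The proof in \cite{WX} has four steps.
\begin{enumerate}
\item A Minkowski formula, derived from conformal Killing vector fields of $B$, provides functions $\varphi_a$, $a\in\rr^{n+1}$, of mean zero.
\item The Jacobi operator and the boundary operator are evaluated on $\varphi_a$.
\item The inequalities $Q(\varphi_a)\ge0$ are summed over an orthonormal basis.
\item The resulting integrand has no evident sign, and is corrected with the help of an auxiliary function.
\end{enumerate}
The later treatment of the Euclidean ball by Tran-Zhou \cite{TZ} uses the same test functions.

The objective of this paper is a simpler proof. We explain it first for the Euclidean unit ball. Let $\nu$, $g$ and $h$ be the unit normal, the metric and the second fundamental form of $M$. We show that every capillary hypersurface satisfies, for every $a\in\rr^{n+1}$,
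\begin{equation}\label{intro}
Q\big(\<x+\cos\theta\,\nu,a\>\big)+Q\big(\sin\theta\,\<\nu,a\>\big)
=-\int_M\big|\<x,a\>h-\<\nu,a\>g\big|^2 .
\end{equation}
Since the right hand side has a sign for each $a$, we do not have to construct functions of mean zero. It is enough to choose $a\ne0$ orthogonal to the two vectors $\int_Mx$ and $\int_M\nu$, which is possible when $n\ge2$. Stability then gives $\<x,a\>h=\<\nu,a\>g$, so $M$ is umbilical. Steps (1), (3) and (4) disappear, and step (2) is needed only for the coordinates of $x$ and $\nu$.

There is an identity of the same form in the sphere. The argument never uses the specific form of the volume constraint, and so it proves more.

\begin{theorem}\label{index}
An immersed capillary hypersurface in a ball of $\rr^{n+1}$ or $\sph^{n+1}$ which is not totally umbilical has Morse index at least $\frac{n+1}2$.
\end{theorem}

In the hyperbolic space one term of the identity has the opposite sign, see Remark \ref{sign}, and the dimension count does not apply. There we keep the strategy of Wang-Xia, including their test functions and their auxiliary function, and the simplification lies in steps (1) and (2). These steps occupy Section 4.1 of \cite{WX}, with six propositions in the Poincar\'e model. Here step (1) is a single divergence, and step (2) is a linear combination of two formulae already used for the sphere. The proof is complete in all three space forms. Apart from the structure equations of a hypersurface, it relies only on the second variation formula.

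The coordinates of $x$ and $\nu$ are classical test functions, see Ros-Vergasta \cite{RV} and Fraser-Schoen \cite{FS}. The closest precedent for \eqref{intro} that we know is the work of Perdomo-Brasil \cite{PB}, who estimated the index of closed CMC hypersurfaces of the sphere by using linear combinations of these coordinates. See also de Oliveira \cite{dO} for the free boundary case in a hemisphere. Choosing the parameter $a$ so as to satisfy the volume constraint appears in an instability criterion of Li-Xiong \cite{LX}. The vector field $W$ in Section \ref{sec3} comes from Ainouz-Souam \cite{AS} and is also used in \cite{WX}. Our contribution is the identities \eqref{intro} and \eqref{idS}, and the use of the divergence-free tensor $\<x,a\>h-\<\nu,a\>g$ to express all interior and boundary terms.

The paper is arranged in the following way. Section \ref{sec2} fixes the notation and contains the computation common to all space forms. We prove Theorem \ref{main} for $\rr^{n+1}$ in Section \ref{sec3}. Section \ref{sec4} treats $\sph^{n+1}$ and $\hh^{n+1}$ and contains the proof of Theorem \ref{index}.

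\section{Preliminaries on the Second Variation}\label{sec2}

\subsection{Space forms and stability}\

We realize $\mm^{n+1}(K)$ as the component through $o=(1,0)$ of
$$\{(x_0,x')\in\rr\times\rr^{n+1}:\ x_0^2+K|x'|^2=1\},\qquad \bar g=K\,dx_0^2+|dx'|^2,$$
and take $o$ as the center of $B$. Let $r$ be the distance from $o$, and let $\sn r=r$, $\sin r$, $\sinh r$ for $K=0$, $1$, $-1$. For $a\in\rr^{n+1}$ put
$$V_0=x_0,\qquad V_a=\<x',a\>,\qquad X=\sn r\,\p_r .$$
Here $V_0$ always denotes the coordinate $x_0$. We have the standard formulae
\begin{equation}\label{amb}
\bar\n V_0=-KX,\qquad X(V_a)=V_0V_a,\qquad \bar\n^2V_a=-KV_a\bar g,\qquad \bar\n X=V_0\,\mathrm{Id}.
\end{equation}
They are obvious for $K=0$. For $K=\pm1$, the first two follow from the polar representation $(x_0,x')=(\sn'r,\,\omega\sn r)$, $\omega\in\sph^n$. The last two hold because every linear function $V$ satisfies $\bar\n^2V=-KV\bar g$ on the quadric. In particular, $\p B$ is umbilical with principal curvature $\sn'R/\sn R$.

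Throughout, $M$ is compact and orientable and $x:M^n\to B$ is a capillary immersion. We assume $n\ge2$, since every curve is umbilical. Let $\nu$ be the unit normal, $h(Y,Z)=\bar g(\bar\n_Y\nu,Z)$ and $H=\tr h$. We identify symmetric $2$-tensors with endomorphisms by the induced metric $g$, and omit the measures in integrals. If $\mu$ is the outward conormal of $\p M$ and $\bar N$ is the outward normal of $\p B$, the angle condition reads
$$\bar N=\sin\theta\,\mu-\cos\theta\,\nu .$$
The second variation (see \cite{RS}) is given by the symmetric bilinear form
\begin{equation}\label{Q}
Q(f_1,f_2)=-\int_Mf_2\,Jf_1+\int_{\p M}f_2\,(\n_\mu f_1-qf_1),
\end{equation}
where
$$J=\Delta+|h|^2+nK,\qquad q=\frac1{\sin\theta}\,\frac{\sn'R}{\sn R}+\cot\theta\,h(\mu,\mu).$$
We write $Q(f)=Q(f,f)$. Stability means that $Q(f)\ge0$ for all $f\in C^\infty(M)$ with $\int_Mf=0$. The Morse index is the maximal dimension of a subspace of $C^\infty(M)$ on which $Q$ is negative definite.

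The radius and the angle will enter only through the constants
$$\gamma=\sn'R,\qquad c=\sn R\,\cos\theta,\qquad s=\sn R\,\sin\theta>0,$$
which satisfy $\gamma^2+K(c^2+s^2)=1$. With $k=h(\mu,\mu)$, we have
\begin{equation}\label{bdry}
V_0=\gamma,\qquad X=s\mu-c\nu,\qquad sq=\gamma+ck\qquad\hbox{along }\p M.
\end{equation}

\subsection{Three functions and a tensor}\

Write $X=X^T+u\nu$ along $M$, with $X^T$ tangential. For $a\in\rr^{n+1}$ we define on $M$
$$v=V_a,\qquad w=\nu(V_a),\qquad y=V_0w+Kuv,\qquad T=vh-wg .$$
All four are linear in $a$, and we add the subscript $a$ when it is needed. The functions $v$ and $w$ are simply the coordinates of $x$ and $\nu$ in the direction $a$. Note that
\begin{equation}\label{norm}
|T|^2=v\<T,h\>-w\tr T .
\end{equation}

\begin{prop}\label{umb}
If $T_a\equiv0$ for some $a\ne0$, then $M$ is totally umbilical.
\end{prop}

\begin{proof}
Where $v\ne0$ we have $h=(w/v)g$. The interior of $\{v=0\}$ is immersed in the totally geodesic hypersurface $\{V_a=0\}$, so $h=0$ there. The union of these two open sets is dense in $M$.
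\end{proof}

By \eqref{amb} and the Gauss and Weingarten formulae,
\begin{equation}\label{first}
\begin{gathered}
\n^2v=-Kvg-wh,\qquad \n w=h\n v,\\
\n X^T=V_0g-uh,\qquad \n u=hX^T,\qquad \n V_0=-KX^T .
\end{gathered}
\end{equation}
Since $H$ is constant, the Codazzi equation gives $\dv h=0$. Hence
\begin{equation}\label{second}
\begin{aligned}
\Delta v&=-nKv-Hw, &\qquad \Delta w&=-KHv-|h|^2w,\\
\dv X^T&=nV_0-Hu, & \Delta u&=HV_0-|h|^2u .
\end{aligned}
\end{equation}
Along $\p M$ the function $u=-c$ is constant, so $\n u=s\,h\mu$ is normal to $\p M$. Thus $h\mu=k\mu$. Together with $X(V_a)=V_0V_a$ and \eqref{bdry}, this gives
\begin{equation}\label{bdry2}
s\n_\mu v=\gamma v+cw,\qquad T\mu=\tau\mu\qquad\hbox{along }\p M,\hbox{ where }\tau=kv-w .
\end{equation}

\begin{prop}\label{key}
For every $a\in\rr^{n+1}$ and $f\in C^\infty(M)$,
\begin{align}
Q(v+cy,f)&=-\int_Mf\,\<T,h\>,\label{Qv}\\
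Q(w-\gamma y,f)&=K\int_Mf\,\tr T,\label{Qw}\\
Q(y,f)&=\frac1s\int_{\p M}f\,\tau .\label{Qy}
\end{align}
\end{prop}

\begin{proof}
From \eqref{second} we read off
$$Jv=|h|^2v-Hw=\<T,h\>,\qquad Jw=-K(Hv-nw)=-K\tr T .$$
By \eqref{first}, $\<\n V_0,\n w\>+K\<\n u,\n v\>=0$. Therefore
\begin{align*}
\Delta y&=-Kw(nV_0-Hu)-V_0(KHv+|h|^2w)\\
&\quad+Kv(HV_0-|h|^2u)-Ku(nKv+Hw)=-(|h|^2+nK)y,
\end{align*}
that is, $Jy=0$.

Along $\p M$ put $Df=s(\n_\mu f-qf)$. By \eqref{bdry}, \eqref{first} and \eqref{bdry2},
\begin{align*}
Dv&=(\gamma v+cw)-(\gamma+ck)v=-c\tau,\\
Dw&=k(\gamma v+cw)-(\gamma+ck)w=\gamma\tau .
\end{align*}
Since $\n_\mu V_0=-Ks$ and $\n_\mu u=ks$, the product rule gives
$$Dy=\gamma Dw-KcDv+Ks^2(kv-w)=(\gamma^2+Kc^2+Ks^2)\tau=\tau .$$
Thus $D(v+cy)=D(w-\gamma y)=0$, and the three formulae follow from \eqref{Q}.
\end{proof}

\begin{remark}
The function $y$ is the normal component of a Killing vector field. Formulae \eqref{Qv} and \eqref{Qw} are equivalent to identities in \cite{WX}. What we use in addition for $K\ge0$ is \eqref{Qy}, in which the boundary term does not vanish but is given by $T$.
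\end{remark}

\section{Stable Capillary Hypersurfaces in a Euclidean Ball}\label{sec3}

In this section $K=0$. Then $V_0=\gamma=1$, $v=\<x,a\>$ and $y=w=\<\nu,a\>$.

\subsection{A new identity in $\rr^{n+1}$}\

\begin{prop}\label{propE}
For every $a\in\rr^{n+1}$,
\begin{equation}\label{idE}
Q(v+cw)+Q(sw)=-\int_M|T|^2 .
\end{equation}
\end{prop}

\begin{proof}
The tensor $T$ is divergence-free, because $\dv T=h\n v-\n w=0$. Let $W=wX^T-u\n v$. By \eqref{first}, for a tangent vector $e$,
$$\n_eW=we+h(e,\n v)X^T-h(e,X^T)\n v .$$
As $T$ and $h$ are symmetric and commute,
$$\dv(TW)=w\tr T+\<TX^T,h\n v\>-\<T\n v,hX^T\>=w\tr T .$$
Along $\p M$, \eqref{bdry} and \eqref{bdry2} give
$$\<TW,\mu\>=\tau\,(sw+c\n_\mu v)=\frac\tau s\,\big(cv+(c^2+s^2)w\big).$$
The divergence theorem and \eqref{Qy} now yield
$$Q\big(w,\,cv+(c^2+s^2)w\big)=\int_Mw\tr T .$$
On the other hand, $Q(v+cw,v)=-\int_Mv\<T,h\>$ by \eqref{Qv}. In view of \eqref{norm}, the sum of these two equations is \eqref{idE}.
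\end{proof}

\subsection{Uniqueness in a Euclidean ball}\

\begin{proof}[Proof of Theorem \ref{main} for $K=0$]
The conditions $\int_M(v_a+cw_a)=0$ and $\int_Mw_a=0$ are two linear equations for $a\in\rr^{n+1}$. Since $n+1\ge3$, they have a solution $a\ne0$. For this $a$, stability makes the left hand side of \eqref{idE} non-negative. Hence $T_a\equiv0$, and $M$ is totally umbilical by Proposition \ref{umb}.
\end{proof}

\section{Stable Capillary Hypersurfaces in Spherical and Hyperbolic Balls}\label{sec4}

\subsection{Uniqueness in a spherical ball}\

Let $K=1$. In this case the identity follows from Proposition \ref{key} with no further integration by parts.

\begin{prop}\label{propS}
Let $t=\frac1{1+s}$. For every $a\in\rr^{n+1}$,
\begin{equation}\label{idS}
Q(v+tcy)+Q(w-t\gamma y)=-\int_M|T|^2 .
\end{equation}
\end{prop}

\begin{proof}
Along $\p M$ we have $y=\gamma w-cv$, so $Q(y,\gamma w-cv)=Q(y)$ by \eqref{Qy}. Adding \eqref{Qv} with $f=v$ to \eqref{Qw} with $f=w$, and using \eqref{norm}, we get
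\begin{equation}\label{three}
Q(v)+Q(w)-Q(y)=-\int_M|T|^2 .
\end{equation}
Since $c^2+\gamma^2=1-s^2$, the left hand side of \eqref{idS} equals
$$Q(v)+Q(w)+\big(t^2(1-s^2)-2t\big)Q(y).$$
The coefficient of $Q(y)$ is $t(1-s)-2t=-1$, so \eqref{idS} follows from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $K=1$]
The two functions on the left hand side of \eqref{idS} are linear in $a$. As $n+1\ge3$, both have mean zero for some $a\ne0$. Stability gives $T_a\equiv0$, and Proposition \ref{umb} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Suppose that the index is $m\le\frac n2$. Let $E$ be the $Q$-orthogonal complement of an $m$-dimensional subspace on which $Q$ is negative definite. Then $E$ has codimension $m$ in $C^\infty(M)$ and $Q\ge0$ on $E$. Requiring both functions in \eqref{idE}, respectively \eqref{idS}, to lie in $E$ imposes $2m\le n$ linear conditions on $a\in\rr^{n+1}$. Hence $T_a\equiv0$ for some $a\ne0$, and $M$ is totally umbilical.
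\end{proof}

\subsection{Uniqueness in a hyperbolic ball}\

Let $K=-1$, so that $y=V_0w-uv$ and $\bar\n V_0=X$.

\begin{remark}\label{sign}
The analogue of \eqref{three} is $Q(v)-Q(w)+Q(y)=-\int_M|T|^2$. The negative term is now $Q(w)$, and adding multiples of $y$ does not absorb it. For this reason we return to the summation argument of \cite{WX}, and we do not claim Theorem \ref{index} in $\hh^{n+1}$.
\end{remark}

In our notation the test function of Wang-Xia is a combination of the two functions in \eqref{Qv} and \eqref{Qw}, namely
$$\varphi_a=n(v+cy)-H(w-\gamma y).$$
Put $S=n|h|^2-H^2$. Then $S\ge0$, with equality exactly at the umbilical points.

\begin{prop}\label{propH}
For every $a\in\rr^{n+1}$,
$$Q(\varphi_a)=-\int_MS\,v_a\varphi_a\qquad\hbox{and}\qquad\int_M\varphi_a=0 .$$
\end{prop}

\begin{proof}
The first formula follows from \eqref{Qv} and \eqref{Qw}, since $n\<T,h\>-H\tr T=Sv$. For the second, let
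$$Z=\alpha\n v+\beta X^T,\qquad \alpha=1-\gamma V_0-cu,\qquad \beta=\gamma v+cw .$$
By \eqref{first}, $\n\alpha=-(\gamma g+ch)X^T$ and $\n\beta=(\gamma g+ch)\n v$. These two contributions to $\dv Z$ cancel, and \eqref{second} gives
$$\dv Z=\alpha(nv-Hw)+\beta(nV_0-Hu)=nv-Hw+(nc+H\gamma)y=\varphi_a .$$
Along $\p M$ we have $\alpha=1-\gamma^2+c^2=-s^2$, $\beta=s\n_\mu v$ and $X^T=s\mu$. Hence $\<Z,\mu\>=0$, and so $\int_M\varphi_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $K=-1$]
Let $a$ run over an orthonormal basis of $\rr^{n+1}$. The identity $\sum_aV_a^2=V_0^2-1=\bar g(X,X)$ and its derivative along $\nu$ give
$$\sum_av_a^2=|X^T|^2+u^2,\qquad\sum_av_aw_a=V_0u,\qquad\sum_av_ay_a=u .$$
Therefore
$$\sum_av_a\varphi_a=n|X^T|^2+u\Phi,\qquad\hbox{where }\Phi=n(u+c)-H(V_0-\gamma).$$
We have $\Phi=0$ on $\p M$ by \eqref{bdry}, and $\Delta\Phi=-Su$ by \eqref{second}. Stability and Proposition \ref{propH} imply
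$$0\le\sum_aQ(\varphi_a)=-\int_M\big(nS|X^T|^2-\Phi\Delta\Phi\big)=-\int_M\big(nS|X^T|^2+|\n\Phi|^2\big).$$
So $SX^T=0$ and $\n\Phi=0$, and the latter gives $Su=0$. Thus $SX=0$ along $M$. Since $X$ vanishes only on the discrete set $x^{-1}(o)$, we conclude that $S\equiv0$.
\end{proof}

\begin{remark}
We have not used that the interior of $M$ is mapped into $B$. For a compact capillary hypersurface outside a ball of $\rr^{n+1}$ or $\hh^{n+1}$, the relations \eqref{bdry} hold with $(c,s)$ replaced by $(-c,-s)$. The proofs for $K\le0$ need only $s\ne0$, and in $\sph^{n+1}$ the exterior of a ball is again a ball. Hence the exterior version of Theorem \ref{main}, also due to Wang-Xia \cite{WX}, is proved as well.
\end{remark}

\end{document}
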